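\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[An explicit non-Koszul syzygy]{An Explicit Non-Koszul Syzygy and
the Cox--Schenck Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox and Schenck proved that three forms with finitely many common zeros
in $\mathbb{P}^2$ define a local complete intersection exactly when all
of their syzygies vanishing on the base scheme are Koszul.  We give a
short elementary proof, valid over any field.  At each base point we
write down one syzygy.  Unique factorization shows that it is not
Koszul, and rank--nullity shows that it vanishes on the base scheme
unless the ideal is locally generated by two elements.  The proof uses
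no duality, free resolutions, local cohomology or Hilbert polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and let $f_1,f_2,f_3 \in R = k[x,y,z]$ be forms of
degrees $d_1,d_2,d_3$ which generate an ideal $I$ of codimension two.
They have no common factor, and they cut out a finite scheme
$Z \subseteq \mathbb{P}^2$ of \emph{base points}.  Put
$\mathbf{f} = (f_1,f_2,f_3)$, so that a \emph{syzygy} is a vector
$\mathbf{a} \in R^3$ with $\mathbf{a}\cdot\mathbf{f} = 0$.  We will
compare two kinds of syzygies.

\begin{definition}
The module $K$ of \emph{Koszul syzygies} consists of the cross products
\begin{equation}
\label{cross}
\mathbf{f}\times\mathbf{u} =
(f_2u_3-f_3u_2,\ f_3u_1-f_1u_3,\ f_1u_2-f_2u_1),
\qquad \mathbf{u} \in R^3.
\end{equation}
The module $V$ of syzygies \emph{vanishing on $Z$} consists of the
syzygies whose entries lie in the saturation $I^{sat}$ of $I$ with
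respect to $\langle x,y,z\rangle$.
\end{definition}

Both are graded submodules of $\bigoplus_i R(-d_i)$, and
$K \subseteq V$ by \eqref{cross}.  The inclusion can be strict.

\begin{example}
\label{fat}
For $\mathbf{f} = (x^2,xy,y^2)$, the syzygy $(0,-xy,x^2)$ belongs to
$V$.  If it were Koszul, then for degree reasons it would equal
$\mathbf{f}\times\mathbf{u}$ with $\mathbf{u}$ constant.  The first
entry would force $u_2 = u_3 = 0$, and the last would read
$x^2 = -u_1xy$.  Hence $K \ne V$.
\end{example}

What goes wrong here is that the ideal needs three generators even
near its base point.

\begin{definition}
We call $I$ a \emph{local complete intersection} if, for each
$p \in Z$, the stalk $\mathcal{I}_p \subseteq \mathcal{O}_p =
\mathcal{O}_{\mathbb{P}^2,p}$ of its ideal sheaf is generated by a
regular sequence.  As $\mathcal{I}_p$ has codimension two, this is the
same as being generated by two elements.
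\end{definition}

Cox \cite{c} obtained $K = V$ for curvilinear base points and
conjectured it for all local complete intersections.  Cox and Schenck
\cite[Theorem 1.7]{cs} proved the conjecture together with its converse.

\begin{theorem}[Cox--Schenck]
\label{main}
Let $I \subseteq R$ be a codimension two ideal generated by the forms
$f_1,f_2,f_3$.  Then $I$ is a local complete intersection if and only
if $K = V$.
\end{theorem}

The proof in \cite{cs} uses the Buchsbaum--Eisenbud criterion and local
cohomology to show that $K$ is saturated.  It then computes the Hilbert
polynomials of $K$ and $V$ and invokes a theorem of Herzog \cite{h} on
the length of $\mathcal{I}_p/\mathcal{I}_p^2$.  Hoffman and Wang
\cite{hw} carried this method over to
$\mathbb{P}^1\times\mathbb{P}^1$.  Bus\'e and Jouanolou
\cite[\S4.3]{bj} recovered the theorem in the setting of approximation
complexes and syzygetic ideals, and generalized it to higher dimensions.

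Our proof, which occupies Section 2, rests on the observation that the
syzygy of Example \ref{fat} has an analogue at every base point.
Section 3 compares it with the argument from duality theory and records
the sources of the ideas.

\section{Proof of the Main Theorem}

We will work in $R$ and in the local rings $\mathcal{O}_p$, all of
which are unique factorization domains.  If the entries of a triple
$\mathbf{f}$ in such a ring have no common factor, then
\begin{equation}
\label{gcd}
d \mid cf_1,\ d \mid cf_2,\ d \mid cf_3 \quad\Longrightarrow\quad
d \mid c.
\end{equation}
In particular, $\mathbf{f}\times\mathbf{u} = 0$ implies that
$\mathbf{u}$ is a multiple of $\mathbf{f}$.  Indeed,
$\mathbf{u} = (c/d)\mathbf{f}$ for some fraction $c/d$, and $d \mid c$
by \eqref{gcd}.

The first lemma says that $K$ is saturated.  This is part of
\cite[Lemma 2.3]{cs}, and it can be checked by hand.

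\begin{lemma}
\label{sat}
If $\mathbf{a} \in R^3$ and
$x\mathbf{a}, y\mathbf{a}, z\mathbf{a} \in K$, then $\mathbf{a} \in K$.
\end{lemma}

\begin{proof}
Write $x\mathbf{a} = \mathbf{f}\times\mathbf{u}$,
$y\mathbf{a} = \mathbf{f}\times\mathbf{v}$ and
$z\mathbf{a} = \mathbf{f}\times\mathbf{w}$.  The vectors
$x\mathbf{w}-z\mathbf{u}$ and $y\mathbf{w}-z\mathbf{v}$ have zero cross
product with $\mathbf{f}$, so they equal $\mu\mathbf{f}$ and
$\nu\mathbf{f}$ for some $\mu,\nu \in R$.  Setting $z = 0$, which we
indicate by a bar, gives
\[
x\bar{\mathbf{w}} = \bar\mu\bar{\mathbf{f}}, \qquad
y\bar{\mathbf{w}} = \bar\nu\bar{\mathbf{f}}.
\]
Since $\bar{\mathbf{f}} \ne 0$, we have $y\bar\mu = x\bar\nu$.  Thus
$\bar\mu = x\lambda$ with $\lambda \in k[x,y]$, and
$\bar{\mathbf{w}} = \lambda\bar{\mathbf{f}}$.  Therefore
$\mathbf{w} = \lambda\mathbf{f} + z\mathbf{w}'$ for some
$\mathbf{w}' \in R^3$, and $\mathbf{a} = \mathbf{f}\times\mathbf{w}'$.
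\end{proof}

The second lemma is the local form of the theorem.  For a triple
$\mathbf{f}$ in a ring $A$, generating an ideal $J$, let
$\varphi(\mathbf{a}) = \mathbf{a}\cdot\mathbf{f}$ and put
\[
K(\mathbf{f}) = \{\mathbf{f}\times\mathbf{u} \mid \mathbf{u} \in A^3\},
\qquad V(\mathbf{f}) = \ker\varphi \cap JA^3.
\]
The module $K(\mathbf{f})$ is spanned by the vectors
$\varphi(\mathbf{a})\mathbf{b} - \varphi(\mathbf{b})\mathbf{a}$, so both
modules are determined by $\varphi$ without reference to a basis of
$A^3$.  When testing whether they are equal, we may therefore permute
the generators of $J$ or add a multiple of one to another.

\begin{lemma}
\label{local}
Let $A = \mathcal{O}_p$ for a closed point $p \in \mathbb{P}^2$, and let
$\mathbf{f} = (f,g,h)$ generate an ideal $J \subseteq A$ with $A/J$ of
finite length.  Then $K(\mathbf{f}) = V(\mathbf{f})$ if and only if $J$
can be generated by two elements.
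\end{lemma}

\begin{proof}
Since $A/J$ has finite length, $f,g,h$ have no common factor.

Suppose that $J$ can be generated by two elements.  By Nakayama's lemma
two of $f,g,h$ suffice, so we may assume $h = 0$.  Then $f$ and $g$ are
coprime, and every element of $V(\mathbf{f})$ has the form
\[
(\lambda g,\ -\lambda f,\ \alpha f+\beta g) =
\mathbf{f}\times(-\beta,\alpha,\lambda).
\]

Conversely, suppose that $K(\mathbf{f}) = V(\mathbf{f})$.  We may assume
$J \ne A$.  Let $s,t$ generate the maximal ideal of $A$, so that
$A/\langle t\rangle$ is a discrete valuation ring with uniformizer $s$.
The images of $f,g,h$ in this ring are not all zero, and one of them,
say that of $f$, divides the other two.  After subtracting multiples of
$f$ from $g$ and $h$, we have
\[
\langle f,t\rangle = \langle s^n,t\rangle, \qquad g = tg', \qquad
h = th'
\]
for some $n \ge 1$ and $g',h' \in A$.  Consider the syzygy
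\begin{equation}
\label{witness}
\sigma = s^{n-1}(0,-h',g').
\end{equation}

\emph{Step 1: $\sigma$ is not Koszul.}  If
$\sigma = \mathbf{f}\times\mathbf{u}$, the last two entries of
\eqref{cross} give
\[
(s^{n-1}+tu_1)\,h' = fu_3, \qquad (s^{n-1}+tu_1)\,g' = fu_2.
\]
So $f$ divides the product of $s^{n-1}+tu_1$ with each of $f,g,h$.  By
\eqref{gcd} it divides $s^{n-1}+tu_1$.  This puts $s^{n-1}$ in
$\langle f,t\rangle = \langle s^n,t\rangle$, which is absurd.

As $K(\mathbf{f}) = V(\mathbf{f})$, some entry of $\sigma$ must lie
outside $J$.  Interchanging $g$ and $h$ if necessary, we may assume that
$s^{n-1}g' \notin J$.

\emph{Step 2: $J = \langle f,g\rangle$.}  Multiplication by $t$ on $A/J$
has cokernel $A/\langle s^n,t\rangle$, of length $n$.  Hence its kernel
$N$ also has length $n$.  The classes of $g'$ and $h'$ lie in $N$.  The
annihilator of the class of $g'$ contains $t$ but not $s^{n-1}$, so it
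is contained in $\langle s^n,t\rangle$.  This class therefore generates
a submodule of length at least $n$, which must be all of $N$.  In
particular $h' \in \langle g'\rangle + J$.  Multiplying by $t$ gives
$h \in \langle g\rangle + tJ$, and $J = \langle f,g\rangle$ by
Nakayama's lemma.
\end{proof}

It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
For each closed point $p \in \mathbb{P}^2$, dehomogenize $\mathbf{f}$
with respect to a coordinate that is nonzero at $p$.  This gives a
triple $\mathbf{f}_p$ in $\mathcal{O}_p$ generating $\mathcal{I}_p$, an
ideal of finite colength (the unit ideal if $p \notin Z$).  Localization
is exact, and $I$ and $I^{sat}$ define the same sheaf, so the sheaves
associated with $K$ and $V$ have stalks $K(\mathbf{f}_p)$ and
$V(\mathbf{f}_p)$ at $p$.  By Lemma \ref{local}, $I$ is a local complete
intersection if and only if the sheaf associated with $V/K$ is zero,
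that is, if and only if $\langle x,y,z\rangle^m V \subseteq K$ for some
$m$.  By Lemma \ref{sat}, applied $m$ times, this holds if and only if
$V = K$.
\end{proof}

\section{Relation to Duality}

Keep the notation of Lemma \ref{local}, with $J \ne A$.  The quotient
$V(\mathbf{f})/K(\mathbf{f})$ is the module
$\delta(J) \cong \ker(\mathrm{Sym}_2\,J \to J^2)$ studied by Simis and
Vasconcelos \cite{sv}, and $J$ is called \emph{syzygetic} when it
vanishes.  The statement of Lemma \ref{local} is a known consequence of
their work (compare \cite[\S3]{cs}).  Our contribution is its proof.

The shortest route we know from the literature to the ``only if''
direction runs as follows.  The first Koszul homology $H_1$ of
$\mathbf{f}$ is the canonical module of $A/J$, a fact exploited by Kunz
\cite{k}, and so it is faithful over $A/J$.  But if $J$ is syzygetic and
needs three generators, then the socle of $A/J$ annihilates $H_1$.  See
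\cite[Propositions 2.6 and 2.10]{chkv} for these two statements about
annihilators, and \cite[\S2]{hsv} for a computation of $\delta$ by
duality.  That argument leaves the main work to the theory of canonical
modules, or to the linkage formula $Q:(Q:J) = J$ for a complete
intersection $Q \subseteq J$ of codimension two.  Steps 1 and 2 replace
this input by one divisibility argument and the equality of the lengths
of a kernel and a cokernel.

The choice of $\sigma$ was suggested by Wiebe's determinantal criterion
for complete intersections \cite{w}; see also \cite[Theorem 2.4]{ss}.
If we rescale $f$ by a unit so that $f = s^n + tf'$, then
\[
\mathbf{f} = s\,(s^{n-1},0,0) + t\,(f',g',h'), \qquad
\sigma = (s^{n-1},0,0)\times(f',g',h').
\]
Up to sign, the entries of $\sigma$ are thus Wiebe's determinants for
the three pairs of generators.  Step 2 proves directly the special case
of his criterion that we need.  The comparison of the lengths of
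$(J:t)/J$ and $A/(J+\langle t\rangle)$ used there is a standard device
in the study of ideals in two-dimensional regular local rings
\cite[Chapter 14]{hs}.

\section{Final Remarks}

The proof shows that $\sigma$ is never Koszul, and that its entries lie
in $J$ exactly when $J$ needs three generators.  Monomial ideals
illustrate both outcomes.

\begin{example}
Let $\mathbf{f} = (s^n,t^m,s^it^j)$ with $0 < i < n$ and $0 < j < m$.
Then
\[
\sigma = (0,\ -s^{n+i-1}t^{j-1},\ s^{n-1}t^{m-1}).
\]
The second entry is divisible by $s^n$ and the third by $s^it^j$, so
$\sigma \in V(\mathbf{f}) \setminus K(\mathbf{f})$.  For the complete
intersection $\mathbf{f} = (s^n,t^m,0)$ we get instead
$\sigma = (0,0,s^{n-1}t^{m-1})$, whose last entry is not in $J$.
\end{example}

Finally, Lemma \ref{local} uses only that $A$ is a regular local ring of
dimension two, and hence factorial.  The version of Theorem \ref{main}
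for sheaves therefore holds on every regular surface, with the same
proof.  The projective plane enters only through Lemma \ref{sat}, whose
analogue fails for $\mathbb{P}^1\times\mathbb{P}^1$ by the examples in
\cite{hw}.

\end{document}
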